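# All-order solutions of the Wheeler-DeWitt equation with a Generalized Uncertainty Principle in Hořava-Lifshitz gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kantowski-Sachs model in Hořava-Lifshitz gravity is studied when the minisuperspace coordinates satisfy a generalized uncertainty principle with parameter $\gamma$. Its Wheeler-DeWitt equation was previously obtained to order $\gamma^2$ and solved approximately in one ultraviolet case, by functions with no $\gamma\to0$ limit. We first evaluate the deformed potential exactly, as a flow in complex momentum space. We then solve the complete equation by a convergent series, to all orders in $\gamma$, for every $\lambda>1/3$ and for arbitrary cosmological constant and curvature couplings. The resulting wave packets contain a free function and tend to solutions of the standard equation as $\gamma\to0$. Finally, when one positive higher-curvature term dominates and the conserved momentum is below $1/\gamma$, we find the decaying solution in closed form. It oscillates outside the potential barrier throughout this range of parameters and reduces to the known Bessel solution as $\gamma\to0$.

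## 1 Introduction

Several approaches to quantum gravity suggest that lengths cannot be resolved below a fundamental scale. The Generalized Uncertainty Principle (GUP) models this by deforming the Heisenberg algebra [1]. Bosso and Obregón [2] imposed such a deformation on the minisuperspace of the Kantowski-Sachs metric in General Relativity. They expanded the exponential potential of the Wheeler-DeWitt (WDW) equation with the Zassenhaus formula, keeping the terms of order $\gamma^2$ in the deformation parameter.

Hořava-Lifshitz (HL) gravity [3] changes the ultraviolet (UV) behaviour in a different way, by adding higher powers of the spatial curvature to the action. Its Kantowski-Sachs WDW equation was solved in the infrared (IR) and UV limits by Obregón and Preciado [4]. Further UV solutions were recently given by Kanai [5]. Both works use the usual commutation relations.

García-Compeán and Mata-Pacheco [6] combined the two proposals. They derived the WDW equation to order $\gamma^2$ and left its general form unsolved. For the couplings $g_r=2$, $g_s=0$ they found UV solutions in terms of Whittaker functions, which oscillate only for certain parameters. These solutions assume that a term of order $\gamma^2$ is much larger than a term of order one, so the truncation is not controlled where they apply. As noted in [6], they also have no $\gamma\to0$ limit.

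Exact GUP wave functions are known for isotropic cosmology [7] and for the Schwarzschild interior in Ashtekar-Barbero variables [8, 9]. In the latter case each canonical pair is deformed separately and the constraint separates into first-order equations. The present problem involves four exponentials of two noncommuting coordinates. To our knowledge it has not been solved beyond the expansion in $\gamma$, even with a single exponential. In this article we solve it without expanding in $\gamma$ and without discarding any term of the potential.

The article is organized as follows. In Section 2 we write the standard WDW equation in null coordinates. In Section 3 we introduce the GUP, solve the complete equation and study its $\gamma\to0$ limit. In Section 4 we give explicit formulas for the IR and UV limits. Section 5 contains our final remarks.

## 2 The standard Wheeler-DeWitt equation in Hořava-Lifshitz gravity

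We consider projectable HL gravity without detailed balance and the metric

$$ds^2=-N^2dt^2+e^{2\sqrt3\beta}dr^2+e^{-2\sqrt3(\beta+\Omega)}\left(d\vartheta^2+\sin^2\vartheta\, d\phi^2\right).$$

The hamiltonian constraint, derived in [6], is $p^2+V\simeq0$, where

$$p^2=(2\lambda-1)P_\beta^2-2(\lambda-1)P_\beta P_\Omega+\tfrac12(\lambda-3)P_\Omega^2,\tag{1}$$

$$V=c_0e^{-2\sqrt3(\beta+2\Omega)}+c_1e^{-2\sqrt3\Omega}+c_2e^{2\sqrt3\beta}+c_3e^{2\sqrt3(2\beta+\Omega)},\tag{2}$$

$$(c_0,c_1,c_2,c_3)=12(3\lambda-1)\,(2\Lambda,\,-2,\,g_r,\,g_s).$$

Here $\lambda$ is the HL kinetic parameter, $\Lambda$ is the cosmological constant, and $g_r$, $g_s$ multiply the terms quadratic and cubic in the curvature. We assume $\lambda>1/3$, so that (1) has Lorentzian signature, and we set $\rho=\sqrt{(3\lambda-1)/2}$.

With respect to (1), the gradients of $2\beta+\Omega$ and $\beta+2\Omega$ are orthogonal, with squared norms $3\rho^2$ and $-3$. We therefore introduce the null coordinates

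$$\eta=\frac{1}{2\sqrt3}\left[\frac{2\beta+\Omega}{\rho}-(\beta+2\Omega)\right],\qquad \zeta=\frac{1}{2\sqrt3}\left[\frac{2\beta+\Omega}{\rho}+(\beta+2\Omega)\right].$$

Then $p^2=-\Box$ with $\Box=\partial_\eta\partial_\zeta$, and the standard WDW equation reads

$$\Box\Psi=\sum_{m=0}^3c_m\,e^{a_m\eta+b_m\zeta}\,\Psi,\tag{3}$$

$$a_m=2m\rho+2(3-m),\qquad b_m=2m\rho-2(3-m).$$

The only property of the exponents needed in Section 3 is

$$|b_m|\le a_m,\qquad 0<a_-\le a_m\le a_+,\tag{4}$$

where $a_-=6\min(1,\rho)$ and $a_+=6\max(1,\rho)$. In particular, all four terms of the potential decay along the same null direction, $\eta\to-\infty$.

## 3 Hořava-Lifshitz gravity with GUP to all orders

We now impose $[q_i,p_j]=i\delta_{ij}(1+\gamma^2p^2)$ with $\gamma>0$. As in [2, 6], we use the representation $q_i=q_i'(1+\gamma^2p^2)$, $p_i=-i\partial/\partial q_i'$. From now on $\Box=\partial_{\eta'}\partial_{\zeta'}$. The complete WDW equation is

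$$\Box\Psi=\sum_{m=0}^3c_m\,e^{\hat L_m}\Psi,\qquad \hat L_m=(a_m\eta'+b_m\zeta')(1-\gamma^2\Box).\tag{5}$$

We define the exponentials by their power series. Precisely, at each point $e^{\hat L}\Psi$ is the value at $s=1$ of $\sum_n s^n\hat L^n\Psi/n!$, continued analytically along $0\le s\le1$.

***The exact action of the potential***

Let $\xi=(u,v)\in\mathbb C^2$ and

$$E(\xi)=e^{u\eta'+v\zeta'},\qquad f(\xi)=1-\gamma^2uv .$$

Then $\Box E=uvE$ and $\hat L_mE=f\,(a_m\partial_u+b_m\partial_v)E$. Thus $\hat L_m$ acts on plane waves as a vector field in momentum space. Let $\Phi_m^s$ be its flow,

$$\dot u=a_mf,\qquad \dot v=b_mf .\tag{6}$$

The function $E(\Phi_m^s\xi)$ is analytic in $s$ and satisfies $\partial_sE=\hat L_mE$. Hence, whenever the trajectory stays finite for $0\le s\le1$,

$$e^{\hat L_m}E(\xi)=E(\Phi_m^1\xi).\tag{7}$$

As a check, we iterate (6) once. Writing $L_m'=a_m\eta'+b_m\zeta'$, we find on plane waves

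$$e^{\hat L_m}=e^{L'_m}\left[1-\gamma^2L'_m\left(\Box+\tfrac12(a_m\partial_{\zeta'}+b_m\partial_{\eta'})+\tfrac13a_mb_m\right)\right]+O(\gamma^4).$$

Inserted in (5), this reproduces the general equation of [6] up to terms of order $\gamma^4$.

The four flows do not commute, so we need an estimate that holds for every order in which they are applied. Start at the null momentum $\xi_0=(0,K)$, with $\sigma=\operatorname{Re}K>0$, and follow (6) with an arbitrary piecewise constant index $m(s)$. Define

$$d(s)=\int_0^sa_{m(s')}\,|f|\,ds',\qquad r=e^{-\gamma^2a_-\sigma/2}.$$

By (4), $|u|\le d$ and $|v-K|\le d$. As long as $d\le\sigma/4$, we therefore have

$$\operatorname{Re}(a_mv+b_mu)\ge a_m(\sigma-2d)\ge a_m\sigma/2 .$$

Since $\dot f=-\gamma^2(a_mv+b_mu)f$, it follows that

$$\frac{d|f|}{ds}\le-\frac{\gamma^2\sigma}{2}a_m|f|=-\frac{\gamma^2\sigma}{2}\,\dot d .$$

Integrating both forms of this inequality from $f(0)=1$ gives

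$$|f(s)|\le r^s,\qquad |u|,\ |v-K|\le d(s)\le\min\left(a_+s,\ \frac{2}{\gamma^2\sigma}\right).\tag{8}$$

The last bound is strictly smaller than $\sigma/4$ in each of the following cases:

- **(A)** $\sigma\ge3/\gamma$, with $s$ arbitrary;
- **(B)** $\sigma\ge5a_+n$, with $s\le n$.

In either case $d$ can never reach $\sigma/4$, by continuity. The trajectory then exists on the whole interval and satisfies (8). In case (A), every trajectory stays bounded and approaches the curve $uv=1/\gamma^2$ exponentially fast.

***Solution of the complete equation***

We use a series of exponentials, in the spirit of the Harish-Chandra series for Toda potentials [10]. Because the flows do not commute, its terms are labelled by ordered words.

For a word $w=(m_1,\dots,m_n)$ with $m_j\in\{0,1,2,3\}$, let $\xi_j=(u_j,v_j)=\Phi^1_{m_j}\xi_{j-1}$ and $\xi_w=\xi_n$. For a function $F(\xi)$, define

$$B_w=\prod_{j=1}^n\frac{c_{m_j}}{u_jv_j},\qquad T_n[F]=\sum_{|w|=n}B_w\,F(\xi_w),\qquad T_0[F]=F(\xi_0).\tag{9}$$

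We also write

$$C=\sum_m|c_m|,\qquad z=\gamma^2\sum_mc_m,\qquad (x;Q)_n=\prod_{j=0}^{n-1}(1-xQ^j).$$

We have $u_jv_j=(1-f(\xi_j))/\gamma^2$. Using (8) and $(1-e^{-x})^{-1}\le1+1/x$, we obtain

$$\frac1{|u_jv_j|}\le\frac{\gamma^2}{1-r^j}\le\gamma^2+\frac{2}{a_-\sigma j},\qquad \sum_{|w|=n}|B_w|\le\frac{(\gamma^2C)^n}{(r;r)_\infty}.\tag{10}$$

Assume (A). The plain sum $\sum_nT_n$ converges if $\gamma^2C<1$. To remove this restriction, observe that $T_{n+1}$ is close to $zT_n$ for large $n$. We therefore define

$$S=T_0+\sum_{n=0}^\infty D_n,\qquad D_n=T_{n+1}-zT_n .$$

When $\gamma^2C<1$ this is just $S=(1-z)\sum_nT_n$. In general,

$$D_n[F]=\gamma^2\sum_{|w|=n}\sum_mB_w\,c_m\left[\frac{f(\xi_{wm})}{1-f(\xi_{wm})}F(\xi_{wm})+F(\xi_{wm})-F(\xi_w)\right].$$

Here $|f(\xi_{wm})|\le r^{n+1}$. Along the trajectory from $\xi_w$ to $\xi_{wm}$ we have $|\dot u|,|\dot v|\le a_+r^n$. Consequently

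$$|D_n[F]|\le\frac{\gamma^2C\,(\gamma^2Cr)^n}{(r;r)_\infty}\left[\frac{r}{1-r}\sup|F|+a_+\sup\big(|\partial_uF|+|\partial_vF|\big)\right],\tag{11}$$

with the suprema taken over the points reached at times $n\le s\le n+1$.

Let $\mathcal M$ be the closure of the set of all points reached from $\xi_0$. By (8) it is compact. By (11), $S[F]$ converges for every $F$ holomorphic near $\mathcal M$, provided that $\gamma^2Cr<1$. This condition and (A) both hold when

$$\operatorname{Re}K>\sigma_\gamma\equiv\max\left\{\frac3\gamma,\ \frac{2\ln(\gamma^2C)}{\gamma^2a_-}\right\}.\tag{12}$$

We can thus define

$$\boxed{\ \Psi_K=S[E]=e^{K\zeta'}+\sum_{n=0}^\infty\big(T_{n+1}[E]-z\,T_n[E]\big).\ }\tag{13}$$

The convergence is locally uniform in $K$ and in complex $(\eta',\zeta')$. So $\Psi_K$ is holomorphic in $K$, entire in the coordinates, and can be differentiated term by term.

Let us verify that (13) solves (5). The set $\mathcal M$ is invariant under the forward flows, so $\Phi_m^s(\xi)$ is holomorphic in $(s,\xi)$ near $[0,1]\times\mathcal M$. By (11), $U(s)=S[E\circ\Phi^s_m]$ is then analytic near $[0,1]$. It satisfies $\partial_sU=\hat L_mU$ and $U(0)=\Psi_K$, so its Taylor series at $s=0$ is $\sum_ns^n\hat L_m^n\Psi_K/n!$. Therefore $e^{\hat L_m}\Psi_K=U(1)$, and

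$$\sum_mc_me^{\hat L_m}\Psi_K=S[H],\qquad H=\sum_mc_m\,E\circ\Phi_m^1 .$$

On the other side of the equation, $\Box\Psi_K=S[uvE]$. The definition (9) gives

$$T_0[uvE]=0,\qquad T_{n+1}[uvE]=T_n[H].\tag{14}$$

Hence $D_0[uvE]=T_0[H]$ and $D_{n+1}[uvE]=D_n[H]$. Summing, $S[uvE]=S[H]$, which is equation (5).

These solutions are not trivial, since (11) with $F=1$ gives $\Psi_K(0,0)=1+O(r)$ as $\sigma\to\infty$. Moreover, take $F=f^NE$. At the points reached at times $s\ge1$, this function and its first derivatives are $O(Nr^{N-1})$. Only the terms containing $T_0$ survive as $N\to\infty$, so

$$\lim_{N\to\infty}(1-\gamma^2\Box)^N\Psi_K=(1-z)\,e^{K\zeta'}.\tag{15}$$

We have arrived at our main result. *For every $\gamma>0$, every $\lambda>1/3$ and all values of $\Lambda$, $g_r$, $g_s$, the series (13) converges on the half-plane (12) and solves the complete WDW equation (5) exactly. If $z\neq1$, the solutions with different $K$ are linearly independent.*

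***Wave packets and the $\gamma\to0$ limit***

The half-plane (12) recedes as $\gamma\to0$, so the limit must be taken on wave packets. Let $h$ be any smooth function of compact support. For real coordinates and $\sigma>\sigma_\gamma$, define

$$\Psi_h=\frac1{2\pi i}\int_{\operatorname{Re}K=\sigma}\hat h(K)\,\Psi_K\,dK,\qquad \hat h(K)=\int h(\zeta)e^{-K\zeta}d\zeta .\tag{16}$$

By (8) and (11), $\Psi_K$ and its derivatives grow at most polynomially along the contour, while $\hat h$ decreases faster than any power. Thus (16) converges and does not depend on $\sigma$. It solves (5), with the potential acting linearly under the integral. The limit (15) now gives $(1-z)h(\zeta')$, so different profiles give different solutions when $z\ne1$.

Choose $R$ such that $h$ is supported in $[-R,R]$, and let $|\eta'|,|\zeta'|\le R$. For $\gamma^2C<1$ we have

$$\Psi_h=(1-z)\sum_{n\ge0}I_n,\qquad I_n=\frac1{2\pi i}\int\hat h(K)\,T_n[E]\,dK,\qquad I_0=h(\zeta').$$

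We now choose a different contour for each term. For $n\geq1$, move the contour of $I_n$ to $\operatorname{Re}K=5a_+n$, which does not depend on $\gamma$. This is allowed because (A) or (B) holds throughout the strip between the two contours, so $T_n[E]$ is holomorphic and bounded there.

On the new contour, (8) gives $|E(\xi_w)|\le e^{7a_+nR}$. Integration by parts gives $|\hat h(K)|\le C_Ne^{5a_+nR}(1+|K|)^{-N}$ for every $N$. Together with (10), this yields

$$|I_n|\le C_h\left[Ce^{12a_+R}\left(\gamma^2+\frac{2}{5a_-a_+n}\right)\right]^n,\tag{17}$$

with $C_h$ independent of $n$ and $\gamma$. For $\gamma^2Ce^{12a_+R}\le1/2$ this bound is summable uniformly in $\gamma$. Derivatives with respect to the coordinates only add polynomial factors in $n$.

For fixed $n$, the integrand is continuous at $\gamma=0$. There the flows are the translations by $(a_m,b_m)$, and $H=VE$. By dominated convergence, $\Psi_h$ tends to $\Psi_h^{(0)}=\sum_nI_n|_{\gamma=0}$.

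At $\gamma=0$, equation (14) reads $\Box I_{n+1}=VI_n$, so $\Psi_h^{(0)}$ solves (3). Also $u_n\ge a_-n$ is then real, so for $\eta'<0$ the bound (17) holds with an extra factor $e^{a_-n\eta'}$. We conclude the following. *As $\gamma\to0$, the packet $\Psi_h$ converges with all its derivatives, uniformly on compact sets, to a solution of the standard equation (3) that approaches $h(\zeta)$ as $\eta\to-\infty$.*

## 4 Infrared and ultraviolet limits

In this section we keep a single term $c\,e^{a\eta+b\zeta}$ of the potential. The trajectory from $(0,K)$ is then $u=a\tau$, $v=K+b\tau$, where $\dot\tau=1-\gamma^2a\tau(K+b\tau)$ and $\tau(0)=0$. The solution is

$$\tau(s)=\frac{\sinh s\Delta}{\Delta\cosh s\Delta+P\sinh s\Delta},\qquad P=\frac{\gamma^2aK}{2},\qquad\Delta^2=P^2+\gamma^2ab,$$

and $f(s)=\dot\tau=\Delta^2/(\Delta\cosh s\Delta+P\sinh s\Delta)^2$. For $\gamma^2|c|<1$, the solution (13) becomes, up to the factor $1-z$,

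$$\Psi=e^{K\zeta'}\sum_{n=0}^\infty\frac{(\gamma^2c)^n}{\prod_{j=1}^n\big(1-f(j)\big)}\;e^{\tau(n)(a\eta'+b\zeta')}.\tag{18}$$

The IR limit with $\lambda=1$ and $\Lambda=0$ corresponds to $(a,b,c)=(6,-2,-48)$. In that case (18) solves the untruncated version of the equation of [2].

For the UV limit we keep one of the higher-curvature terms and set $A=\sqrt{ab}$. There are two cases:

- the $g_r$ term, with $c=c_2$ and $A^2=12(2\lambda-1)$, for $\lambda>1/2$;
- the $g_s$ term, with $c=c_3$ and $A^2=18(3\lambda-1)$, for $\lambda>1/3$.

The case studied in [6] is the first one with $g_r=2$. Define $X=(a\eta+b\zeta)/A$ and $Y=(a\eta-b\zeta)/A$, so that $p^2=P_X^2-P_Y^2$ and $V=ce^{AX}$. The momentum $P_Y$ is conserved. We take $P_Y=-k$ with $0<k<1/\gamma$, the opposite sign following from $Y\to-Y$, and we write

$$\sin\theta=\gamma k\quad(0<\theta<\pi/2),\qquad \Delta=\gamma A\cos\theta,\qquad Q=e^{-2\Delta}.$$

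With $K=2ibk/A$ we have $P=i\Delta\tan\theta$, and (18) turns into

$$\Psi=e^{-ikY'}\sum_{n=0}^\infty\alpha_n\,(\gamma^2c)^n\exp\left[\frac{\cos\theta}{\gamma}\tanh(n\Delta+i\theta)\,X'\right],\tag{19}$$

$$\alpha_n=\prod_{j=1}^n\frac{\cosh^2(j\Delta+i\theta)}{\sinh(j\Delta)\sinh(j\Delta+2i\theta)}=\frac{(-Qe^{-2i\theta};Q)_n^2}{(Q;Q)_n\,(Qe^{-4i\theta};Q)_n}.\tag{20}$$

This $K$ lies outside (12). However, the trajectory is bounded and $\alpha_n$ has a finite limit. So (19) converges absolutely for $\gamma^2|c|<1$, and the verification based on (14) still applies. Equation (19) is thus an exact solution in the variables of [6], valid for all $\beta'$.

Since $\operatorname{Re}\tanh(n\Delta+i\theta)\ge\tanh\Delta$ for $n\ge1$, this solution approaches the plane wave $e^{ik(X'-Y')}$ as $X'\to-\infty$. This region is compatible with the UV condition $\beta+\Omega\gg1$, which does not restrict $X$ alone.

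***The decaying solution***

For $c>0$ the potential is a barrier, and we want the solution that decays inside it. The metric depends on $X$ rather than on $X'$, so we diagonalize the operator $X=X'(\cos^2\theta+\gamma^2P_X^2)$, following [1, 11].

Put $P_X=\gamma^{-1}\cos\theta\tan\varphi$ with $|\varphi|<\pi/2$, and multiply the momentum-space wave function by $\cos^2\theta+\gamma^2P_X^2$. Then $X=i\gamma\cos\theta\,\partial_\varphi$ on $L^2(d\varphi)$. Its self-adjoint extensions have the eigenvalues and eigenfunctions

$$X_j=X_0-2j\gamma\cos\theta,\qquad e^{-iX_0\varphi/(\gamma\cos\theta)}\,y^j,\qquad y=e^{2i\varphi},\quad j\in\mathbb Z .$$

In the rest of this section $e^{AX}$ is defined by this spectral decomposition. We write

$$g_j=\gamma^2c\,e^{AX_j}=gQ^j,$$

where $g\in(Q,1]$ labels the extension.

Let $\psi_j$ be the amplitude at $X_j$, and let $G(y)=\sum_j\psi_jy^j$. The kinetic term is

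$$\gamma^2p^2=\cos^2\theta\tan^2\varphi-\sin^2\theta=-\frac{1-2y\cos2\theta+y^2}{(1+y)^2}.$$

After multiplication by $(1+y)^2$, the WDW equation becomes

$$(1-2y\cos2\theta+y^2)\,G(y)=g\,(1+y)^2\,G(Qy),\tag{21}$$

or, in terms of the amplitudes,

$$(1-g_{j+1})\psi_{j+1}+(1-g_{j-1})\psi_{j-1}=2(\cos2\theta+g_j)\,\psi_j .$$

We impose two conditions. The first is that $\psi_j$ and $g_j\psi_j$ grow at most polynomially in $|j|$. The left side of (21) then converges for $Q<|y|<1$ and the right side for $1<|y|<1/Q$. They have the same Laurent coefficients, so their common series converges for $Q<|y|<1/Q$. In this annulus $G$ can only have simple poles at $e^{\pm2i\theta}$, and (21) extends it meromorphically to all $y\neq0$.

The second condition is $G(-1)=0$. It is needed for the kinetic energy to be finite near $y=-1$, which is $P_X=\infty$. With it, both terms of the original equation have at most simple poles at $y=-1$. Equation (21) is then the WDW equation in weak form, tested on smooth states that vanish at that point.

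Let $\Theta(y)=(y;Q)_\infty(Q/y;Q)_\infty$, which obeys $\Theta(Qy)=-\Theta(y)/y$. Direct substitution shows that (21) is solved by

$$G(y)=\frac{(-y;Q)_\infty^2}{(ye^{2i\theta};Q)_\infty\,(ye^{-2i\theta};Q)_\infty}\;\frac{\Theta(-gy)}{\Theta(-y)} .\tag{22}$$

In $Q<|y|\le1$ this function has simple poles at $e^{\pm2i\theta}$ and exactly two zeros, counted with multiplicity, one of which is $y=-1$. The ratio of any other admissible solution to (22) is invariant under $y\to Qy$ and has at most one simple pole in this annulus. It is an elliptic function of $\ln y$ with at most one simple pole per cell, and so it is constant. Hence (22) is the only admissible solution up to normalization.

The amplitudes are

$$\psi_j=\frac1{2\pi i}\oint_{|y|=\varrho}G(y)\,y^{-j-1}dy,\qquad Q<\varrho<1 .$$

To see their behaviour inside the barrier, $j\to-\infty$, we shrink the contour. The first singularity is at most a simple pole at $y=-Q$, so

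$$\psi_j=O(Q^{|j|})=O(e^{-AX_j}).\tag{23}$$

For $g=1$ the theta functions cancel and $G$ is regular at the origin. The wave function then vanishes identically wherever $ce^{AX}>1/\gamma^2$.

For $g_j<1$ we expand the contour instead. By (21), $G=O(g^n)$ on $|y|=\varrho Q^{-n}$, so the integral over that circle is $O(g_j^n)$ and tends to zero. The poles crossed are $y_n=e^{2i\theta}Q^{-n}$, $n\ge0$, and their complex conjugates. Near $y_n$ write $G\simeq\mathcal A_n/(1-y/y_n)$. Equation (21) gives

$$\frac{\mathcal A_n}{\mathcal A_{n-1}}=\frac{g\,(1+Q^ne^{-2i\theta})^2}{(1-Q^n)(1-Q^ne^{-4i\theta})},$$

that is, $\mathcal A_n=\mathcal A_0\,\alpha_ng^n$. Each pole contributes $\mathcal A_ny_n^{-j}$, and we obtain

$$\boxed{\ \psi_j=2\operatorname{Re}\Big[\mathcal A_0\,e^{-2i\theta j}\;{}_2\phi_1\big(-Qe^{-2i\theta},-Qe^{-2i\theta};\,Qe^{-4i\theta};\,Q,\,g_j\big)\Big],\ }\tag{24}$$

where the basic hypergeometric series is ${}_2\phi_1=\sum_n\alpha_ng_j^n$ and

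$$\mathcal A_0=\frac{(-e^{2i\theta};Q)_\infty^2}{(Q;Q)_\infty(e^{4i\theta};Q)_\infty}\,\frac{\Theta(-ge^{2i\theta})}{\Theta(-e^{2i\theta})}.$$

Since $e^{2i\theta}$ is not real, $\mathcal A_0$ is finite and nonzero. Therefore

$$\psi_j=2|\mathcal A_0|\cos(2\theta j-\arg\mathcal A_0)+O(g_j),\qquad j\to+\infty .\tag{25}$$

*For every $\gamma$, every $c>0$, every $0<k<1/\gamma$ and every self-adjoint extension, the admissible UV solution is unique, decays inside the barrier, and oscillates without damping outside it.*

The special functions used here are classical. Equation (21) is equivalent to a $q$-hypergeometric difference equation, whose spectral theory is treated in [12]. For $g=1$, (22) is a generating function of Al-Salam-Chihara type. A related lattice version of the exponential potential, obtained from quantum groups, appears in [13].

***The $\gamma\to0$ limit***

Fix $k$ and $c$, and choose sites with $X_j\to X$ as $\gamma\to0$. Set $W=ce^{AX}$ and $\omega=\theta/\Delta$. Then $e^{2i\theta}=Q^{-i\omega}$ and $\omega\to\omega_0=k/A$.

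By (20), the ratio of consecutive terms of the series in (24) tends to $W/[A^2n(n+2i\omega_0)]$. Its modulus is at most

$$g_j\coth^2(n\Delta)\le ce^{AX_j}\left(\gamma+\frac1{nA\cos\theta}\right)^2 .$$

Dominated convergence then gives ${}_2\phi_1\to{}_0F_1(;1+2i\omega_0;W/A^2)$.

For the prefactor we use two standard limits as $Q\to1^-$ [14]:

$$\Gamma_Q(x)\equiv\frac{(Q;Q)_\infty}{(Q^x;Q)_\infty}(1-Q)^{1-x}\to\Gamma(x),\qquad \frac{(-Q^x;Q)_\infty}{(-1;Q)_\infty}\to2^{-x}.$$

Both are locally uniform in complex $x$, away from the poles of $\Gamma$ in the first case. Since $g=Q^s$ with $0\le s<1$, we have $g\to1$, and the second limit shows that the quotient of theta functions in $\mathcal A_0$ tends to one.

Define the positive constant $\mathcal N=(-1;Q)^2_\infty/[(1-Q)(Q;Q)_\infty^2]$. Using $e^{-2i\theta j}=(g_j/g)^{i\omega}$ and $g_j/(1-Q)^2\to W/4A^2$, we find

$$\frac{\mathcal A_0e^{-2i\theta j}}{\mathcal N}=\Gamma_Q(-2i\omega)\,\frac{(-Q^{-i\omega};Q)^2_\infty}{(-1;Q)^2_\infty}\left[\frac{g_j}{(1-Q)^2}\right]^{i\omega}(1+o(1))\;\longrightarrow\;\Gamma(-2i\omega_0)\left(\frac W{A^2}\right)^{i\omega_0}.$$

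For real $\kappa\ne0$ and $x>0$, the modified Bessel function is

$$K_{i\kappa}(x)=\operatorname{Re}\left[\Gamma(-i\kappa)\,(x/2)^{i\kappa}\,{}_0F_1(;1+i\kappa;x^2/4)\right].$$

Therefore, for any choice of the self-adjoint extensions,

$$\lim_{\gamma\to0}\frac{\psi_j}{2\mathcal N}=K_{2ik/A}\left(\frac{2\sqrt c}{A}\,e^{AX/2}\right).\tag{26}$$

For $g_r=2$ and $g_s=0$ we have $AX=2\sqrt3\beta$ and $4c/A^2=8(3\lambda-1)/(2\lambda-1)\equiv\mu^2$. The imaginary separation constant $\nu$ of [6] corresponds to $k=\sqrt3\rho|\nu|/\sqrt{2\lambda-1}$. The right side of (26) is then

$$K_{\frac{\sqrt{3\lambda-1}}{\sqrt2(2\lambda-1)}\nu}\big(\mu e^{\sqrt3\beta}\big).$$

Multiplied by $e^{-ikY}$, this is the undeformed UV solution of [4, 6].

## 5 Final remarks

We have solved the Kantowski-Sachs WDW equation of HL gravity with a GUP to all orders in $\gamma$. Each deformed exponential moves the momentum of a plane wave along a flow. Starting from a suitable null momentum, all four flows approach the curve $1+\gamma^2p^2=0$, whatever their order. This gives the convergent series (13), which solves the complete equation for arbitrary $\Lambda$, $g_r$, $g_s$ and $\lambda>1/3$. Its wave packets have the correct $\gamma\to0$ limit. The argument uses only (4), so it applies to any two-dimensional Lorentzian minisuperspace with constant metric whose potential is a finite sum of exponentials with that property.

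In the UV limit, the exact expression (19) replaces the approximate Whittaker solution of [6], and (24) gives the decaying solution in terms of the metric variable. Both also cover the cubic curvature term. For $0<k<1/\gamma$, oscillatory behaviour needs no tuning of the parameters and no real part in $\nu$. It occurs outside the barrier, as in the undeformed theory, and the Bessel solution is recovered as $\gamma\to0$.

Some questions remain open. We have not shown that the solutions (13) and (16) are complete, or that they are normalizable in a physical inner product. A decaying solution was constructed only for a single higher-curvature term with $k<1/\gamma$. At finite $\gamma$ it depends on the self-adjoint extension of $X$, which the commutation relations do not fix. It would be interesting to impose the decay condition on the complete potential and to treat the sector $k\ge1/\gamma$.
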